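\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the bound on high order\\
G\^ateaux smoothness in $h_M(\Gamma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ivanov, Troyanski and Zlateva bounded the order of G\^ateaux
differentiability of continuous bump functions on the Orlicz space
$h_M(\Gamma)$, $\Gamma$ uncountable, without assuming the
$\Delta_2$-condition. We give a short self-contained proof of their
theorem. Zorn's lemma provides one point at which the bump can be
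compared with the modular in all disjoint directions at once. The
Taylor expansion at this point and Baire's theorem then yield the bound.

We also correct the exceptional case of the statement, which has to
include every even power not exceeding the order of smoothness.
\end{abstract}

\bigskip\noindent
\textbf{2020 Math Subject Classification: 46B45, 46E30, 49J50}

\section{Introduction}

How smooth a bump function on a given Banach space can be is a question
that goes back at least to Bonic and Frampton \cite{BF}; an account is
given in \cite[Chapter~5]{HJ}. For an Orlicz space the answer involves the
lower Boyd index
\begin{equation}\label{eq:index}
  \alpha_M:=\sup\{r:\ K_r(M)<\infty\},\quad\text{where}\quad
  K_r(M):=\sup_{u,v\in(0,1]}\frac{M(uv)}{u^rM(v)}.
\end{equation}
Maleev, Nedev and Zlatanov \cite{MNZ} settled the G\^ateaux case over an
uncountable index set under the $\Delta_2$-condition at zero. Ivanov,
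Troyanski and Zlateva \cite[Theorem~1.1]{ITZ} removed that condition. The
purpose of this note is to give a simpler proof of their theorem, in the
following form.

\begin{theorem}\label{thm:main}
Suppose that $M$ is an Orlicz function, $\Gamma$ is uncountable,
$p\in\mathbb{N}$, and $h_M(\Gamma)$ carries a continuous $p$-times
G\^ateaux differentiable bump. Then one of the following is true:
\begin{itemize}
  \item[$\mathrm{(a)}$] $p<\alpha_M$;
  \item[$\mathrm{(b)}$] $p=\alpha_M$ and $M(t)=o(t^p)$ as $t\to0$;
  \item[$\mathrm{(c)}$] $M$ is equivalent at zero to $t^k$ for some even
  integer $k\le p$.
\end{itemize}
Moreover, $K_p(M)<\infty$ whenever $\mathrm{(c)}$ fails.
\end{theorem}

In \cite{ITZ} condition (c) is stated with $k=p$, and this needs to be
corrected. If $M$ is equivalent at zero to $t^k$ with $k$ even, then
$\alpha_M=k$ and $h_M(\Gamma)=\ell_k(\Gamma)$. This space has the
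$C^\infty$ bump $x\mapsto\theta\bigl(\sum_\gamma x(\gamma)^k\bigr)$, where
$\theta\in C^\infty(\mathbb{R})$ has compact support and $\theta(0)=1$. So
the statement with $k=p$ fails for these $M$ and every $p>k$, for instance
for $\ell_2(\Gamma)$ and $p=3$. (The case is lost in the last step of the
proof of \cite[Proposition~3.1]{ITZ}.) For every other pair $(M,p)$,
Theorem~\ref{thm:main} gives the conclusion exactly as stated in
\cite{ITZ}.

The known proofs compare the bump with the modular
$\sigma(x)=\sum_\gamma M(x(\gamma))$. Under the $\Delta_2$-condition this
can be done by Stegall's variational principle, as in \cite{MNZ}, or by
the perturbation method of \cite{TZ}. Without it, a series of disjoint
vectors whose partial sums have bounded modular may diverge. The remedy in
\cite{ITZ}, which develops an idea of Leung \cite{Leung}, is to take all
coordinates from a sequence of scales along which $M$ is doubling. An
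inductive construction with these coordinates, a case analysis and an
induction on $p$ handle the directions of the unit vectors. To reach
$\alpha_M$, a special vector is then constructed, and the result is
applied to a second Orlicz space which this vector generates inside
$h_M(\Gamma)$.

We keep the idea of doubling at selected scales, but impose it on whole
vectors rather than on coordinates. Write $B$ for the closed unit ball of
$h_M(\Gamma)$, and call two vectors \emph{disjoint} if their supports are.

\begin{definition}\label{def:tame}
Let $q\ge1$. A vector $h\in B\setminus\{0\}$ is \emph{$q$-tame} if
\begin{equation}\label{eq:tame}
  \sigma(\lambda h)\le\lambda^q\sigma(h)
  \quad\text{for all }\lambda\in[1,1/\|h\|].
\end{equation}
\end{definition}

For tame increments there is a variational principle that requires nothing
of $M$.

\begin{theorem}\label{thm:var}
Let $q\ge1$, and let $b:h_M(\Gamma)\to\mathbb{R}$ be continuous, with
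$b(0)=3$ and $b=0$ outside $B$. There is $x\in h_M(\Gamma)$ such that
\begin{equation}\label{eq:var}
  \sigma(h)<b(x)-b(x+h)
\end{equation}
for every $q$-tame vector $h$ disjoint from $x$.
\end{theorem}

The proof takes a maximal element, in the manner of Bishop and Phelps
\cite{BP}. The point $x$ serves all directions and both signs at once, so
a single Taylor expansion at $x$ replaces the case analysis and the
induction on $p$. No second Orlicz space is needed, and the special vector
gives way to a uniform boundedness argument. Two further devices are
borrowed. Tame vectors are found by the maximisation used in the proof of
\cite[Theorem~1.4]{ITZ}. Polynomials are estimated by the familiar
averaging that isolates the diagonal of a multilinear form, cf.\
\cite{AG,Z}. All these steps are proved below.

Section~\ref{sec:prelim} contains the notation and the lemma on
polynomials. In Section~\ref{sec:nc} we prove Theorem~\ref{thm:var} and
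deduce a necessary condition for smoothness in terms of $\sigma$.
Section~\ref{sec:index} translates it into Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

An Orlicz function is an even convex function $M:\mathbb{R}\to[0,\infty)$
that vanishes only at $0$. It is \emph{equivalent at zero} to $t^k$ if
$M(t)/t^k$ is bounded and bounded away from $0$ for small $t>0$. All
limits as $t\to0$ are taken over $t>0$. Multiplying $M$ by a positive
constant only replaces the norm below by an equivalent one, and it affects
none of the conditions in Theorem~\ref{thm:main}. In the proof of that
theorem we therefore assume $M(1)=1$. Then the integer
$m(t):=\lfloor 1/M(t)\rfloor$ satisfies
\begin{equation}\label{eq:m}
  \tfrac12\le m(t)M(t)\le1,\qquad t\in(0,1].
\end{equation}

Throughout, $\Gamma$ is uncountable and $X:=h_M(\Gamma)$ is the Banach
space of those $x:\Gamma\to\mathbb{R}$ for which
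$\sigma(\lambda x)<\infty$ for all $\lambda>0$, normed by
\[
  \|x\|:=\inf\{\lambda>0:\ \sigma(x/\lambda)\le1\};
\]
see \cite[Chapter~4]{LT}. The unit vectors are denoted by $e_\gamma$.
Every $x\in X$ has countable support
$\supp x:=\{\gamma:\ x(\gamma)\ne0\}$.

The modular $\sigma$ is even, convex and additive on disjoint vectors. It
is lower semicontinuous, being a supremum of continuous finite sums. For
$x\in X$ the function $t\mapsto\sigma(tx)$ is finite and convex, hence
continuous. Consequently $B=\{\sigma\le1\}$, and $\sigma(x/\|x\|)=1$ for
$x\ne0$. Given $x\in X$ and $\varepsilon>0$, there is a finite
$F\subset\supp x$ with $\sum_{\gamma\notin F}M(x(\gamma)/\varepsilon)\le1$,
and then
\begin{equation}\label{eq:tail}
  \|x-x\chi_E\|\le\varepsilon\quad\text{whenever }F\subset E\subset\Gamma.
\end{equation}

A \emph{bump} is a real function on $X$ that is not identically zero and
vanishes outside a bounded set. As in \cite{ITZ}, we call $b$
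\emph{$p$-times G\^ateaux differentiable} if at each $x\in X$ there are
bounded $j$-homogeneous polynomials $P_j$, $1\le j\le p$, such that for
every fixed $y\in X$
\begin{equation}\label{eq:taylor}
  b(x+ty)=b(x)+\sum_{j=1}^p t^jP_j(y)+o(t^p)\quad\text{as }t\to0.
\end{equation}
Here $P_j(y)=A_j(y,\dots,y)$ for a bounded $j$-linear form $A_j$.

The next lemma is of Bonic--Frampton type. Unlike \cite[Lemma~2.4]{ITZ},
it makes the polynomial vanish on a whole coordinate subspace, and not
only on the axes.

\begin{lemma}\label{lem:poly}
Let $P$ be a bounded $k$-homogeneous polynomial on $X$, $k\in\mathbb{N}$.
If $\liminf_{t\to0}M(t)/t^k=0$, then there is a countable $C\subset\Gamma$
such that $P(y)=0$ for all $y\in X$ supported in $\Gamma\setminus C$.
\end{lemma}

\begin{proof}
Write $P(y)=A(y,\dots,y)$ with $A$ bounded and $k$-linear. Take a maximal
family of tuples $(\gamma_1,\dots,\gamma_k)\in\Gamma^k$ such that
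$A(e_{\gamma_1},\dots,e_{\gamma_k})\ne0$ for each of them and no two of
them have a common entry. If the family is countable, let $C$ be the set
of all its entries. By maximality $A$ vanishes on all tuples of unit
vectors indexed outside $C$, and the conclusion follows from
\eqref{eq:tail} and the continuity of $A$.

Suppose the family is uncountable. After replacing $A$ by $-A$ if
necessary, we find $\delta>0$ and distinct members
$(\gamma_{i1},\dots,\gamma_{ik})$, $i\in\mathbb{N}$, with
$A(e_{\gamma_{i1}},\dots,e_{\gamma_{ik}})\ge\delta$. Fix $t\in(0,1]$.
Independently for each $i\le m(t)$, choose
$(\varepsilon_{i1},\dots,\varepsilon_{ik})$ uniformly at random among the
vectors in $\{-1,1\}^k$ whose entries have product $1$. Any $k-1$ of these
entries are independent symmetric signs. Hence the mean of
$\varepsilon_{i_11}\cdots\varepsilon_{i_kk}$ is $1$ if $i_1=\dots=i_k$,
and $0$ otherwise. By \eqref{eq:m} the vectors
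\[
  y_j:=t\sum_{i=1}^{m(t)}\varepsilon_{ij}e_{\gamma_{ij}},\qquad 1\le j\le k,
\]
lie in $B$. Therefore
\[
  \|A\|\ge\mathbb{E}\,A(y_1,\dots,y_k)
  =t^k\sum_{i=1}^{m(t)}A(e_{\gamma_{i1}},\dots,e_{\gamma_{ik}})
  \ge\frac{\delta t^k}{2M(t)}.
\]
As $t\in(0,1]$ was arbitrary, this contradicts the assumption on $M$.
\end{proof}

\section{A Necessary Condition for Smoothness}\label{sec:nc}

The goal of this section is the following dichotomy.

\begin{proposition}\label{prop:main}
If $X$ carries a continuous $p$-times G\^ateaux differentiable bump, then
either
\begin{equation}\label{eq:small}
  \lim_{t\to0}\frac{\sigma(tz)}{t^p}=0\quad\text{for every }z\in X,
\end{equation}
or $M$ is equivalent at zero to $t^k$ for some even $k\le p$.
\end{proposition}

The variational principle comes first.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:var}}}]
For a set $H$ of pairwise disjoint $q$-tame vectors let $x_H$ be their
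coordinatewise sum, so that $\sigma(x_H)=\sum_{h\in H}\sigma(h)$. We claim
that
\begin{equation}\label{eq:sum}
  \sigma(x_H)\le1\ \Longrightarrow\ x_H\in X.
\end{equation}
Taking $\lambda=1/\|h\|$ in \eqref{eq:tame} gives $\|h\|^q\le\sigma(h)$.
So, for a given $\lambda\ge1$, only finitely many $h\in H$ have
$\|h\|>1/\lambda$. Each of these contributes a finite amount to
$\sigma(\lambda x_H)$, and by \eqref{eq:tame} the others contribute at
most $\lambda^q$ in total. This proves \eqref{eq:sum}.

Call such a set $H$ \emph{admissible} if
\[
  \sigma(x_H)\le1\quad\text{and}\quad b(x_H)\ge3-\sigma(x_H).
\]
The empty set is admissible. Let $H$ be the union of a non-empty chain
$(H_i)$ of admissible sets. Then $\sigma(x_H)=\sup_i\sigma(x_{H_i})\le1$,
so $x_H\in X$. The vectors $x_{H_i}$ are restrictions of $x_H$ to sets
increasing to $\supp x_H$, so the net $(x_{H_i})$ converges to $x_H$ by
\eqref{eq:tail}. Since $b$ is continuous and
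$b(x_{H_i})\ge3-\sigma(x_H)$ for all $i$, the set $H$ is admissible.

By Zorn's lemma there is a maximal admissible set $H$. Put $x:=x_H$. If
\eqref{eq:var} failed for a $q$-tame $h$ disjoint from $x$, we would have
\[
  b(x+h)\ge b(x)-\sigma(h)\ge3-\sigma(x)-\sigma(h)=3-\sigma(x+h).
\]
The right-hand side is at least $1$, because $x,h\in B$. Thus
$b(x+h)\ne0$, which forces $\sigma(x+h)\le1$. Then $H\cup\{h\}$ is
admissible and strictly larger than $H$, a contradiction.
\end{proof}

Next we check that tame vectors detect the size of $\sigma$ along a ray.

\begin{lemma}\label{lem:tame}
Let $\|z\|=1$, let $r\ge1$, and suppose that
$L:=\limsup_{t\to0}\sigma(tz)/t^r\in(0,\infty]$. There are $t_n\in(0,1]$
with $t_n\to0$ such that each $t_nz$ is $(r+1)$-tame and
$\sigma(t_nz)/t_n^r\to L$.
\end{lemma}

\begin{proof}
Put $\varphi(t):=\sigma(tz)/t^{r+1}$. Choose $s_n\in(0,1]$ with $s_n\to0$
and $s_n\varphi(s_n)\to L$, and let $t_n$ be a point of maximum of
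$\varphi$ on $[s_n,1]$. Then $\varphi(\lambda t_n)\le\varphi(t_n)$ for
$\lambda\in[1,1/t_n]$, which says that $t_nz$ is $(r+1)$-tame. From
$t_n^{-r-1}\ge\varphi(t_n)\ge\varphi(s_n)\to\infty$ we get $t_n\to0$.
Finally, $\sigma(t_nz)/t_n^r=t_n\varphi(t_n)\ge s_n\varphi(s_n)$, so this
sequence tends to $L$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Proposition~\ref{prop:main}}}]
Assume that \eqref{eq:small} fails. Let $k\le p$ be the least positive
integer for which some $z\in X$ satisfies
\[
  L:=\limsup_{t\to0}\frac{\sigma(tz)}{t^k}>0,
\]
and fix such a $z$ with $\|z\|=1$. By the minimality of $k$,
\begin{equation}\label{eq:lower}
  M(t)=\sigma(te_\gamma)=o(t^j),\qquad 1\le j<k.
\end{equation}

Let $b$ be the given bump. After a translation, a dilation and
multiplication by a constant, $b(0)=3$ and $b=0$ outside $B$. Take $x$
from Theorem~\ref{thm:var} with $q=k+1$, and let $P_j$ be the polynomials
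in \eqref{eq:taylor} at $x$. Let $C$ be the union of $\supp x$ and of the
countable sets that Lemma~\ref{lem:poly} assigns to $P_j$, for all those
$j\le k$ for which $\liminf_{t\to0}M(t)/t^j=0$. Moving the coordinates of
$z$ by an injection of $\supp z$ into $\Gamma\setminus C$ does not change
the function $t\mapsto\sigma(tz)$, so we may assume that $z$ is supported
in $\Gamma\setminus C$. Then $z$ is disjoint from $x$, and $P_j(z)=0$ for
$j<k$ by \eqref{eq:lower}.

Take $t_n$ from Lemma~\ref{lem:tame} with $r=k$. Both vectors $\pm t_nz$
are $(k+1)$-tame, so \eqref{eq:var} and \eqref{eq:taylor} give
\[
  \sigma(t_nz)<b(x)-b(x\pm t_nz)=-(\pm1)^k\,t_n^kP_k(z)+o(t_n^k).
\]
Dividing by $t_n^k$ and passing to the limit, we obtain for both signs
\[
  0<L\le-(\pm1)^kP_k(z).
\]
Hence $k$ is even, $P_k(z)\ne0$ and $L<\infty$. Since $P_k(z)\neq0$, the
choice of $C$ shows that $\liminf_{t\to0}M(t)/t^k>0$. Since $L<\infty$ and
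$M(tz(\gamma))\le\sigma(tz)$ for any $\gamma\in\supp z$, we also have
$\limsup_{t\to0}M(t)/t^k<\infty$. Thus $M$ is equivalent to $t^k$ at zero.
\end{proof}

\section{Passage to the Boyd index}\label{sec:index}

It remains to pass from \eqref{eq:small} to a uniform estimate. The lemma
below is the contrapositive of \cite[Lemma~4.1]{ITZ}, where it is proved
by an explicit construction. Baire's theorem gives it directly.

\begin{lemma}\label{lem:baire}
Let $r\ge1$. If $\limsup_{t\to0}\sigma(tz)/t^r<\infty$ for every $z\in X$,
then $K_r(M)<\infty$.
\end{lemma}

\begin{proof}
The sets
\[
  F_n:=\{z\in X:\ \sigma(tz)\le nt^r\text{ for all }t\in(0,1]\},
  \qquad n\in\mathbb{N},
\]
are closed, convex and symmetric, and they cover $X$. By Baire's theorem
some $F_n$ has an interior point, and hence contains $\delta B$ for some
$\delta\in(0,1]$. It follows that
\[
  \sigma(uy)\le n(u/\delta)^r,\qquad y\in B,\ u\in(0,1].
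\]
For $u\le\delta$ this holds because $\delta y\in F_n$, and for $u>\delta$
because $\sigma(uy)\le1$. Given $v\in(0,1]$, let $y$ have $m(v)$
coordinates equal to $v$ and all others equal to $0$. By \eqref{eq:m},
$y\in B$ and
\[
  \frac{M(uv)}{2M(v)}\le m(v)M(uv)=\sigma(uy)\le n(u/\delta)^r.
\]
So $K_r(M)\le2n\delta^{-r}$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}}}]
If (c) fails, then \eqref{eq:small} holds by Proposition~\ref{prop:main}.
Taking $z=e_\gamma$ gives $M(t)=o(t^p)$. Lemma~\ref{lem:baire} gives
$K_p(M)<\infty$, so $p\le\alpha_M$ by \eqref{eq:index}. Hence (a) or (b)
holds.
\end{proof}

\begin{remark}
The results of \cite{ITZ} on the $\Delta_2$-condition along a sequence
follow as well. Under the hypotheses of Lemma~\ref{lem:tame}, the Orlicz
function $N(t):=\sigma(tz)$ satisfies $N(ct_n)\le c^{r+1}N(t_n)$ for each
$c>1$ and all large $n$. For $z=e_\gamma$ this is
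\cite[Theorem~1.4]{ITZ}, with the constant $a$ there equal to $1$. If
$\alpha_M<r<\infty$, then Lemma~\ref{lem:baire} shows that some $z$
satisfies those hypotheses, and a sequence of disjoint copies of $z$ spans
an isometric copy of $h_N$.
\end{remark}

\end{document}
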